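\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Schr\"odinger operators on thin infinite trees]{Optimal spectral approximation of Schr\"odinger operators on thin infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on $N$-dimensional $\eps$-inflations of infinite metric trees and graphs, with no symmetry and no lower bound on the lengths or widths of the edges. Whenever the spectrum is discrete, the eigenvalues converge to those of a width-weighted operator on the skeleton, whose boundary condition at infinity we identify. If the connectors have finitely many shapes and fit into the edges, the relative error is $O(\eps)$ uniformly for all eigenvalues up to $c\eps^{-2}$, and the resolvents converge in norm at the same rate. These orders are optimal. The eigenvalues of the Laplacian are then analytic in $\eps$ up to an exponentially small error. For regular trees with arbitrary edge lengths we characterize discreteness, and show that the Dirichlet and Neumann conditions at infinity may be exchanged in the limit. On general trees the convergence can be arbitrarily slow.
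\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $T_1$ be an infinite rooted metric tree, and let $N\ge2$. Replacing each edge $e$ by a tube of width $\eps w_e$ and each vertex by a connector, one obtains the $N$-dimensional inflated tree $T_N^\eps$. We compare the operator
\[
L_\eps u=-\Delta u+Wu\qquad\text{on }T_N^\eps,
\]
with the Dirichlet condition at the root and the Neumann condition on the lateral boundary, to the \emph{width-weighted operator}
\[
Af=-\rho^{-1}(\rho f')'+\overline Wf\qquad\text{on }T_1 .
\]
Here $W$ is bounded, $\rho$ is the area of the cross section, and $\overline W$ is the sectional mean of $W$. Let $\lambda_m^\eps$ and $\mu_m$ be the eigenvalues (in general, the min-max values) of these operators.

Pinchover, Wolansky and Zelig \cite{PWZ} proved that $\lambda_m^\eps\to\mu_m$ for each fixed $m$, without a rate. Their tree is regular and has finite radius, its widths decrease geometrically, its total cross section is essentially nondecreasing, and it admits a certain straightening map. We remove these hypotheses and determine the error.
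\begin{enumerate}
\item If $L_\eps$ has discrete spectrum for one $\eps$, then all its eigenvalues converge to those of an explicit realization $A_*$ of the width-weighted operator. Nothing is assumed about lengths, widths, degrees or the shapes of the Lipschitz pieces (Theorem~\ref{thm:conv}, which also allows essential spectrum).
\item Suppose that the connectors have finitely many shapes and that the widths are bounded, both absolutely and relative to the lengths. We call such a tree \emph{slender}; the trees of \cite{PWZ} are slender. Then, normalizing $W\ge1$,
\begin{equation}\label{main}
|\lambda_m^\eps-\mu_m|\le C\eps\,\mu_m\qquad\text{whenever }\mu_m\le c\eps^{-2},
\end{equation}
with $c,C$ independent of $m$. Moreover, $\|L_\eps^{-1}-J_\eps A^{-1}J_\eps^*\|\le C\eps$ for an explicit isometry $J_\eps$ (Theorems~\ref{thm:rate} and \ref{thm:res}). Both rates, and the order of the range in \eqref{main}, are optimal.
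\item For the Laplacian on a slender tree, $\lambda_m^\eps=\Lambda_m(\eps)+O(e^{-c/\eps})$ below the essential spectrum, where $\Lambda_m$ is analytic at $0$ (Theorem~\ref{thm:exp}).
\item For regular trees with geometrically decreasing widths and arbitrary lengths, we give a necessary and sufficient condition for discreteness, compute $A_*$, and prove the rate $O(\eps)$ for the Laplacian (Theorem~\ref{thm:reg}). It may happen that $A_*\ne A$. For trees that are neither regular nor slender there is no rate at all (Theorem~\ref{thm:slow}).
\end{enumerate}

For finite graphs, convergence of the eigenvalues is proved in \cite{RS,KZ,EP}. Grieser \cite{G} obtained complete expansions with exponentially small remainders, uniformly up to energies of order $\eps^{-2}$. Post \cite{P1,P2} proved norm resolvent convergence, with an error $O(\eps^{1/2})$, also for infinite graphs. These results do not cover our setting, for the following reasons.
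\begin{enumerate}
\item The analysis in \cite{G} reduces the problem to a finite scattering matrix.
\item In \cite{P1} the lengths of the edges, and their widths near the vertices, are bounded below. On an infinite tree this rules out discrete spectrum.
\item When the edges shrink, a boundary condition at infinity may be needed, and it need not survive the limit.
\end{enumerate}
Order-sharp resolvent estimates for finite and periodic graphs are proved in \cite{CEK,CW} in the resonant regime, where the connectors are much larger than here. Saito \cite{Sa} allowed arbitrarily short edges and proved weak convergence of the resolvents. For a fixed domain, Evans and Harris \cite{EH} and Evans and Saito \cite{ES} related the compactness of the Sobolev embedding and the essential spectrum to those of a weighted tree. Our discreteness criterion is in the spirit of their work.

Our main tool is a comparison without error terms. Up to energies $c\eps^{-2}$, the eigenvalues of the Laplacian on $T_N^\eps$ lie between those of two copies of $T_1$ whose edges are \emph{lengthened} by a small and by a large multiple of $\eps w_e$ (Theorem~\ref{thm:comp}). The maps we use between $T_1$ and $T_N^\eps$ are variants of those in \cite{RS,KZ,P1,PWZ}. The new point is to choose the lengthening so that each connector contributes with a definite sign.

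The paper is arranged as follows. Section~\ref{sec:pre} contains the definitions, and Section~\ref{sec:vert} the estimates at a vertex. Discreteness is characterized in Section~\ref{sec:disc}, and the general convergence theorem is proved in Section~\ref{sec:conv}. The optimal bounds are obtained in Section~\ref{sec:bounds} and the expansion in Section~\ref{sec:exp}. Section~\ref{sec:non} deals with trees that need not be slender.

\section{Preliminaries}\label{sec:pre}
\subsection{General notations}
The letters $c,C$ denote positive constants independent of $\eps$, of $m$, and of the edge or vertex under consideration. We write $a\asymp b$ if $cb\le a\le Cb$, and $a[u]=a(u,u)$ for a form $a$. If $a\ge0$ and $n>0$ are forms on a common space, the $m$-th \emph{min-max value} of $a/n$ is
\[
\inf_{\dim F=m}\ \max_{0\ne u\in F}\ a[u]/n[u].
\]

\begin{lemma}\label{lem:mm}
Let $S$ be a linear map such that
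\[
a_2[Su]-\lambda''n_2[Su]\le a_1[u]-\lambda'n_1[u]\qquad\text{for all }u.
\]
If the $m$-th min-max value of $a_1/n_1$ is less than $\lambda'$, then that of $a_2/n_2$ is less than $\lambda''$.
\end{lemma}
\begin{proof}
The right-hand side is negative definite on an $m$-dimensional space. Hence $S$ is injective there, and $a_2-\lambda''n_2$ is negative definite on the image.
\end{proof}

\subsection{The tree $T_1$}
Let $T_1$ be a connected, locally finite metric graph without loops. We keep the word tree, but cycles are allowed except in Section~\ref{sec:non}. Each edge $e$ is identified with a finite interval $[0,\ell_e]$, and $N(v)$ is the set of edges at the vertex $v$. A nonempty set $\OO$ of vertices, the \emph{roots}, is given. The other vertices are called \emph{inner}, and every edge has an inner end point.

\subsection{The inflated tree $T_N^\eps$}
The following data are given.
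\begin{enumerate}
\item For each edge, a bounded Lipschitz domain $\Omega_e\subset\R^{N-1}$ and a number $s_e\in[0,1/2]$. We put $\rho_e=|\Omega_e|$, $w_e=\operatorname{diam}\Omega_e$ and $\beta_e=1-\eps s_e$, and regard $\rho,s,\beta$ as edgewise constant functions.
\item For each inner vertex, a bounded Lipschitz domain $V_v\subset\R^N$, the \emph{connector}. Its boundary contains disjoint, relatively open, flat \emph{sections} $S_{v,e}$, $e\in N(v)$, each identified isometrically with $\Omega_e$. We put $w_v=\operatorname{diam}V_v$.
\end{enumerate}
For $0<\eps\le1$, the space $T_N^\eps$ is obtained by gluing the tubes $(0,\beta_e\ell_e)\times\eps\Omega_e$ to the connectors $\eps V_v$ along the sections. The factor $\beta_e$ allows the tubes to be shortened to make room for the connectors.

Let $T_N$ be the space glued from the $V_v$ and the tubes $E_e=(0,\ell_e)\times\Omega_e$, with coordinates $(t,y)$. Put $E=\bigcup E_e$ and $V=\bigcup V_v$. We transplant functions from $T_N^\eps$ to $T_N$ by the linear scaling of each piece.

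\begin{assumption}\label{ass}
Up to similarity, there are finitely many connectors, taken together with their sections. The sections of each connector have disjoint closures, and $\sup_ew_e<\infty$.
\end{assumption}
This assumption is in force everywhere except in Section~\ref{sec:conv}.

\begin{definition}
The tree is \emph{slender} if Assumption~\ref{ass} holds and there is $\theta>0$ with $\theta w_e\le\ell_e$ for all $e$.
\end{definition}

\begin{remark}
In \cite{PWZ} all connectors are similar, are centered at the vertices, and are cut out of the edges. For them not to overlap one needs $w_e\le C\ell_e$. After a rescaling of $\eps$, such a tree is slender with $s_e\asymp w_e/\ell_e$.
\end{remark}

\subsection{Function spaces and operators}
Let $\HH^{\max}(T_N)$ consist of the functions that are $H^1$ on each piece, have matching traces on the sections, vanish on the ends of the tubes at the roots, and satisfy $\int_{T_N}(|\nabla u|^2+|u|^2)<\infty$. Let $\HH^{\min}(T_N)$ be the closure of its \emph{finitely supported} elements, those that vanish outside finitely many pieces. On $T_1$ put
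\[
a[f]=\int|f'|^2\rho,\qquad \|f\|^2=\int|f|^2\rho .
\]
The space $\HH^{\max}(T_1)$ consists of the continuous, edgewise $H^1$ functions that vanish on $\OO$ and have $a[f]+\|f\|^2<\infty$. Again $\HH^{\min}(T_1)$ is the closure of the finitely supported ones.

The choices $\#=\min$ and $\#=\max$ are the Dirichlet and the Neumann conditions at infinity. We fix $\#$ and write $\HH=\HH^\#$. A bounded linear map that preserves finite support respects both choices, so the two are treated together.

As in \cite{PWZ}, the potential is a fixed real function $W\in L^\infty(T_N)$, transplanted to $T_N^\eps$. Adding a constant, we assume that $W\ge0$. After division by $\eps^{N-1}$, the squared norm and the Dirichlet integral on $T_N^\eps$ become
\begin{align*}
\|u\|_\eps^2&=\int_E\beta|u|^2+\eps\int_V|u|^2,\\
a_\eps[u]&=\int_E\bigl(\beta^{-1}|\partial_tu|^2+\beta\eps^{-2}|\nabla_yu|^2\bigr)+\eps^{-1}\int_V|\nabla u|^2 .
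\end{align*}
The operator $L_\eps$ is defined by the form $h_\eps[u]=a_\eps[u]+(Wu,u)_\eps$ on $\HH(T_N)$, and $A$ by the form $h[f]=a[f]+(\overline Wf,f)$ on $\HH(T_1)$. Their min-max values are $\lambda_m^\eps$ and $\mu_m$.

\begin{remark}\label{rem:s}
Replacing $s$ by $0$ changes $h_\eps$ and $\|\cdot\|_\eps^2$ by factors $1+O(\eps)$. Hence it changes $\lambda_m^\eps$ by such a factor, uniformly in $m$.
\end{remark}

For $u$ on $T_N$, let $u_v$ be its mean over $V_v$, let $\bar u_e(t)$ be its mean over $\{t\}\times\Omega_e$, and put
\[
u^\perp=u-\bar u\ \text{ on }E,\qquad d_{v,e}=\bar u_e(v)-u_v .
\]
For $f$ on $T_1$, let $\Phi f$ equal $f(t)$ on $E_e$ and $f(v)$ on $V_v$.

\section{Functions near a vertex}\label{sec:vert}
By Assumption~\ref{ass}, the degrees of the inner vertices are bounded, and $w_e\asymp w_v$ and $|V_v|\asymp\rho_ew_e$ for $e\in N(v)$. Scaling the Poincar\'e and trace inequalities of the finitely many shapes gives
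\begin{gather}
\int_{E_e}|u^\perp|^2\le Cw_e^2\int_{E_e}|\nabla_yu|^2,\label{poinE}\\
w_v^{-2}\int_{V_v}|u-u_v|^2+\sum_{e\in N(v)}\frac{\rho_e}{w_e}|d_{v,e}|^2\le C\int_{V_v}|\nabla u|^2.\label{poinV}
\end{gather}
There are also Lipschitz functions $0\le\phi_{v,e}\le1$ on $V_v$, equal to $1$ on $S_{v,e}$ and to $0$ on the other sections, with $|\nabla\phi_{v,e}|\le C/w_v$.

For $\tau>0$, the \emph{lengthened tree} $T_1(\tau)$ is obtained by inserting a segment $I_{v,e}$ of length $\tau w_e$ and weight $\rho_e$ between each inner vertex $v$ and each $e\in N(v)$. Let $p_{v,e}$ be the end of $I_{v,e}$ other than $v$, and let $\Gamma_v=\bigcup_eI_{v,e}$. We use the notations $a$, $\|\cdot\|$ and $\HH$ on $T_1(\tau)$ as well, and denote the min-max values of $a/\|\cdot\|^2$ there by $\mu_m(\tau)$. Define two maps.
\begin{enumerate}
\item For $u\in\HH(T_N)$, the function $P_\tau u$ on $T_1(\tau)$ equals $\bar u_e$ on $e$, equals $u_v$ at $v$, and is affine on each $I_{v,e}$.
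\item For $f\in\HH(T_1(\tau))$, the function $Q_\tau f$ equals $f(t)$ on $E_e$, and on $V_v$ it equals
$f(v)+\sum_e\bigl(f(p_{v,e})-f(v)\bigr)\phi_{v,e}$.
\end{enumerate}

\begin{lemma}\label{lem:local}
The maps $P_\tau$ and $Q_\tau$ are bounded between $\HH(T_N)$ and $\HH(T_1(\tau))$. Put $D=\int_{V_v}|\nabla u|^2$ and $D'=\int_{\Gamma_v}|f'|^2\rho$. With $C$ independent of $\tau$,
\begin{align}
\int_{\Gamma_v}|(P_\tau u)'|^2\rho&\le\frac C\tau D,&
\int_{V_v}|u|^2&\le\frac C\tau\int_{\Gamma_v}|P_\tau u|^2\rho+Cw_v^2D,\label{locP}\\
\int_{V_v}|\nabla Q_\tau f|^2&\le C\tau D',&
\int_{\Gamma_v}|f|^2\rho&\le C\tau\int_{V_v}|Q_\tau f|^2+C\tau^2w_v^2D'.\label{locQ}
\end{align}
\end{lemma}
\begin{proof}
The first integral in \eqref{locP} equals $\sum_e\rho_e|d_{v,e}|^2/(\tau w_e)$, so \eqref{poinV} applies. The mean square of an affine function on an interval is at least a quarter of its squared modulus at either end. Therefore
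\[
c\tau|V_v||u_v|^2\le\int_{\Gamma_v}|P_\tau u|^2\rho\le C\tau\bigl(|V_v||u_v|^2+w_v^2D\bigr).
\]
Together with \eqref{poinV}, this gives \eqref{locP} and the boundedness of $P_\tau$.

For $x\in I_{v,e}$ we have $\rho_e|f(x)-f(v)|^2\le\tau w_eD'$. This gives the first inequality in \eqref{locQ}, and also
\[
\int_{V_v}|Q_\tau f-f(v)|^2\le C\tau w_v^2D',\qquad
\int_{\Gamma_v}|f-f(v)|^2\rho\le C\tau^2w_v^2D'.
\]
Since $\int_{\Gamma_v}\rho\asymp\tau|V_v|$, the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $s=0$. There are $c_0,c_1,c_2>0$, independent of the lengths $\ell_e$, such that for $0<\eps\le1$ and $0\le\lambda\le c_0\eps^{-2}$,
\begin{align}
a[P_\tau u]-\lambda\|P_\tau u\|^2&\le a_\eps[u]-\lambda\|u\|_\eps^2&&\text{if }\tau=c_2\eps,\label{signP}\\
a_\eps[Q_\tau f]-\lambda\|Q_\tau f\|_\eps^2&\le a[f]-\lambda\|f\|^2&&\text{if }\tau=c_1\eps.\label{signQ}
\end{align}
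\end{lemma}
\begin{proof}
Let $C\ge1$ be the constant in \eqref{poinE}, \eqref{locP} and \eqref{locQ}. Take $c_2=2C$ and $c_1=1/(2C)$, and choose $c_0$ so that $c_0Cw^2\le1/2$ for all the widths $w=w_e,w_v$. We compare the two sides piece by piece.

On a tube, the right-hand side of \eqref{signP} exceeds the left-hand side by
\[
\int_{E_e}\bigl(|\partial_tu^\perp|^2+\eps^{-2}|\nabla_yu|^2-\lambda|u^\perp|^2\bigr)\ge0,
\]
while \eqref{signQ} is an equality. At a vertex, \eqref{locP} gives
\[
\int_{\Gamma_v}|(P_\tau u)'|^2\rho\le\frac D{2\eps},\qquad
\lambda\eps\int_{V_v}|u|^2\le\lambda\int_{\Gamma_v}|P_\tau u|^2\rho+\frac D{2\eps}.
\]
Adding these proves \eqref{signP}. Similarly, \eqref{locQ} gives
\[
\frac1\eps\int_{V_v}|\nabla Q_\tau f|^2\le\frac{D'}2,\qquad
\lambda\int_{\Gamma_v}|f|^2\rho\le\lambda\eps\int_{V_v}|Q_\tau f|^2+\frac{D'}2,
\]
which proves \eqref{signQ}.
\end{proof}

\section{Discreteness of the spectrum}\label{sec:disc}
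The norms that correspond to different $\eps$, $s$ and $W$ are equivalent. So the discreteness of the spectrum of $L_\eps$ does not depend on these parameters; it means that the embedding $\HH(T_N)\subset L^2$ is compact.

\begin{theorem}\label{thm:disc}
The spectrum of $L_\eps$ is discrete if and only if the embedding $\HH(T_1(1))\subset L^2_\rho$ is compact. For a slender tree, this holds if and only if the spectrum of $A$ is discrete.
\end{theorem}
\begin{proof}
By Rellich's theorem on each piece, either embedding is compact exactly when the tails are uniformly small. That is, for every $\eta>0$ there is a finite set of pieces outside which the $L^2$-norm of each function is at most $\eta$ times its $\HH$-norm.

The compactness of either embedding forces $w_v\to0$ at infinity. Otherwise, bump functions in infinitely many connectors, or in infinitely many inserted segments, would give a bounded sequence with no convergent subsequence.

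Now \eqref{poinE} and \eqref{locP} bound the tail of $u$ by a multiple of the tail of $P_1u$, plus $o(1)\|\nabla u\|_{L^2}$. Likewise, \eqref{locQ} bounds the tail of $f$ by a multiple of the tail of $Q_1f$, plus $o(1)a[f]^{1/2}$. Since $P_1$ and $Q_1$ are bounded, the first assertion follows. For a slender tree, the affine stretching of the edges identifies $T_1$ with $T_1(1)$, with equivalent norms.
\end{proof}

\section{Convergence of the spectra on an arbitrary tree}\label{sec:conv}
In this section we do not use Assumption~\ref{ass}. We only suppose that
\begin{equation}\label{poin}
\int_{T_N}|u|^2\le C\int_{T_N}|\nabla u|^2\qquad\text{for all }u\in\HH(T_N).
\end{equation}
Because of the roots, $0$ is never an eigenvalue of the Laplacian. Hence \eqref{poin} holds if the spectrum is discrete. If \eqref{poin} fails and $W=0$, then $0$ is in the essential spectrum, and $\lambda_m^\eps=0$ for all $m$ and $\eps$. Define
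\[
\HH_*=\HH_*^\#=\{f\in\HH^{\max}(T_1):\ \Phi f\in\HH^\#(T_N)\}.
\]
The weak compactness argument on a fixed domain that we use below is standard for thin domains; see \cite{HR}.

\begin{theorem}\label{thm:conv}
Assume \eqref{poin}.
\begin{enumerate}
\item The space $\HH_*$ is closed in $\HH^{\max}(T_1)$ and contains $\HH^{\min}(T_1)$. So the form $h$ on $\HH_*$ defines a selfadjoint operator $A_*$, whose min-max values we denote by $\mu_m^*$.
\item The limit $\Sigma=\lim_{\eps\to0}\inf\sigma_{\rm ess}(L_\eps)\in[0,\infty]$ exists, and for every $m$,
\[
\lim_{\eps\to0}\lambda_m^\eps=\min\{\mu_m^*,\Sigma\}.
\]
\item Let $\mu_m^*<\Sigma$, and let $u_1^\eps,\dots,u_m^\eps$ be orthonormal eigenfunctions for $\lambda_1^\eps,\dots,\lambda_m^\eps$. Every sequence $\eps\to0$ has a subsequence along which $h_\eps[u_j^\eps-\Phi f_j]\to0$, where $f_1,\dots,f_m$ are orthonormal eigenfunctions of $A_*$.
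\end{enumerate}
In particular, if $L_\eps$ has discrete spectrum, then so does $A_*$, and $\lambda_m^\eps\to\mu_m^*$ for all $m$.
\end{theorem}
\begin{proof}
1. The map $\Phi$ is a bijection of $\HH_*$ onto the closed subspace of $\HH(T_N)$ defined by $\nabla_yu=0$ on $E$ and $\nabla u=0$ on $V$. Since $\int|\nabla\Phi f|^2=a[f]$, it is an isomorphism by \eqref{poin}. Thus $\HH_*$ is closed, and it is compactly embedded in $L^2_\rho$ if $\HH(T_N)\subset L^2$ is compact. It contains every finitely supported function.

2. We have $a_\eps[u]\ge\frac12\int|\nabla u|^2$. Using \eqref{poin} to bound the potential term on $V$, we get for $\eps\le\eps'$
\begin{equation}\label{mono}
h_\eps[u]\ge(1-C\eps')h_{\eps'}[u],\qquad\|u\|_\eps^2\le(1+\eps')\|u\|_{\eps'}^2 .
\end{equation}
Hence the limits $\lambda_m^0$ of $\lambda_m^\eps$ and $\Sigma$ of $\inf\sigma_{\rm ess}(L_\eps)=\sup_m\lambda_m^\eps$ exist. For $f\in\HH_*$,
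\[
h_\eps[\Phi f]=(1+O(\eps))h[f],\qquad\|\Phi f\|_\eps^2=\|f\|^2+O(\eps)a[f].
\]
Therefore $\lambda_m^0\le\min\{\mu_m^*,\Sigma\}$.

3. Suppose that $\lambda_m^0<\Sigma$. For small $\eps$ the eigenfunctions $u_j^\eps$, $j\le m$, exist and are bounded in $\HH(T_N)$. Along a subsequence they converge weakly. As $a_\eps[u_j^\eps]$ is bounded, the limits have the form $\Phi f_j$ with $f_j\in\HH_*$. Testing the eigenvalue equation with $\Phi g$ gives $h(f_j,g)=\lambda_j^0(f_j,g)$ for all $g\in\HH_*$. Put $z=u_j^\eps-\Phi f_j$. Since $u_j^\eps$ is an eigenfunction,
\begin{equation}\label{zlim}
h_\eps[z]-\lambda_j^\eps\|z\|_\eps^2=h_\eps[\Phi f_j]-\lambda_j^\eps\|\Phi f_j\|_\eps^2\longrightarrow0 .
\end{equation}
Fix a small $\eps'$ and a number $\Sigma'<\inf\sigma_{\rm ess}(L_{\eps'})$ such that
\[
\Sigma'':=\frac{1-C\eps'}{1+\eps'}\,\Sigma'>\lambda_m^0 .
\]
The spectral subspace of $L_{\eps'}$ below $\Sigma'$ is finite-dimensional, and $z\to0$ weakly. So $h_{\eps'}[z]\ge\Sigma'\|z\|_{\eps'}^2-o(1)$, and by \eqref{mono}, $h_\eps[z]\ge\Sigma''\|z\|_\eps^2-o(1)$. With \eqref{zlim} this yields $\|z\|_\eps\to0$ and $h_\eps[z]\to0$. The $f_j$ are therefore orthonormal eigenfunctions of $A_*$, and $\mu_m^*\le\lambda_m^0$. This completes the proof of (2) and (3).
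\end{proof}

\section{Optimal $\eps$-dependent bounds}\label{sec:bounds}
No discreteness is assumed in this section.

\subsection{Comparison with lengthened trees}
Lemmas~\ref{lem:mm} and \ref{lem:sign} give at once the following result, which holds for arbitrary edge lengths.

\begin{theorem}\label{thm:comp}
Let $W=0$ and $s=0$. For all $m$ and $0<\eps\le1$,
\[
\min\{\mu_m(c_2\eps),c_0\eps^{-2}\}\le\min\{\lambda_m^\eps,c_0\eps^{-2}\}\le\mu_m(c_1\eps).
\]
\end{theorem}

\subsection{Eigenvalues of slender trees}
In the rest of this section and in Section~\ref{sec:exp}, the tree is slender. Let $\chi_{v,e}$ be the function $(1-\operatorname{dist}(\cdot,v)/(\theta w_e))_+$ on $e$, extended by zero. Following \cite{P1}, with a cutoff adapted to the width, we put
\[
g=\sum_{v,e}d_{v,e}\chi_{v,e},\qquad\Pi u=\bar u-g .
\]
Then $\Pi u$ is continuous and $(\Pi u)(v)=u_v$. Derivatives of $g$ are taken edgewise.

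\begin{lemma}\label{lem:Pi}
The maps $\Phi$ and $\Pi$ are bounded between $\HH(T_1)$ and $\HH(T_N)$, and $\Pi\Phi=I$. In particular, $A_*=A$ whenever $A_*$ is defined. Moreover,
\begin{gather}
a[g]+\|g\|^2\le C\int_V|\nabla u|^2\le C\eps\,a_\eps[u],\label{g}\\
\int_V|u|^2\le C\bigl(a_\eps[u]+\|u\|_\eps^2\bigr).\label{Vmass}
\end{gather}
\end{lemma}
\begin{proof}
We have $a[\chi_{v,e}]+\|\chi_{v,e}\|^2\le C\rho_e/w_e$, so \eqref{g} follows from \eqref{poinV}. Hence $a[\Pi u]+\|\Pi u\|^2\le C(a_\eps[u]+\|u\|_\eps^2)$. The Sobolev inequality on an interval of length $\theta w_e$ gives
\[
|V_v||f(v)|^2\le C\int_e(|f|^2+w_e^2|f'|^2)\rho ,
\]
so $\Phi$ is bounded. Applying this inequality to $f=\Pi u$ and using \eqref{poinV}, we get \eqref{Vmass}.
\end{proof}

We shall also use the following consequence of the Cauchy--Schwarz inequality. If $\xi:e\to e$ is measurable and $|\xi(t)-t|\le\eta$, then
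\begin{equation}\label{shift}
\int_e|f\circ\xi-f|^2\le2\eta^2\int_e|f'|^2 .
\end{equation}

\begin{theorem}\label{thm:rate}
Let the tree be slender, and let $W\ge1$ or $W=0$. There are $c,C,\eps_0>0$ such that for all $m$ and $0<\eps<\eps_0$,
\[
\min\{(1-C\eps)\mu_m,\ c\eps^{-2}\}\le\lambda_m^\eps\le(1+C\eps)\mu_m .
\]
\end{theorem}
\begin{proof}
By Remark~\ref{rem:s} we may take $s=0$. The upper bound follows from $h_\eps[\Phi f]\le(1+C\eps)h[f]$ and $\|\Phi f\|_\eps\ge\|f\|$.

For the lower bound, let $\tau=c_2\eps$. Let $F\in\HH(T_1)$ be the pullback of $P_\tau u$ under the affine stretching of the edges of $T_1$ onto those of $T_1(\tau)$. The stretching factors lie in $[1,1+C\eps]$. So \eqref{signP} gives, for $0\le\lambda\le c_0\eps^{-2}$,
\begin{equation}\label{lower}
(1-C\eps)a[F]-(1+C\eps)\lambda\|F\|^2\le a_\eps[u]-\lambda\|u\|_\eps^2 .
\end{equation}
If $W=0$, we conclude by Lemma~\ref{lem:mm}.

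Let $W\ge1$. On each edge, $\bar u_e=F\circ\xi$ with $|\xi(t)-t|\le2\tau w_e$. By \eqref{shift}, \eqref{poinE} and the case $\lambda=0$ of \eqref{lower},
\[
\int_E|u-\Phi F|^2\le C\eps^2a_\eps[u].
\]
Together with \eqref{Vmass}, this shows that $|(Wu,u)_\eps-(\overline WF,F)|\le C\eps\,h_\eps[u]$. Adding this to \eqref{lower}, we obtain
\[
(1-C\eps)h[F]-(1+C\eps)\lambda\|F\|^2\le(1+C\eps)h_\eps[u]-\lambda\|u\|_\eps^2,
\]
and Lemma~\ref{lem:mm} applies again.
\end{proof}

\begin{remark}\label{rem:sharp}
The estimate is optimal. Let $W=0$, $s=0$ and $w_e\asymp\ell_e$. Every edge of $T_1(\tau)$ is then stretched by a factor at least $1+c\tau$, so $\mu_m(\tau)\le(1+c\tau)^{-2}\mu_m$. By Theorem~\ref{thm:comp},
\[
\mu_m-\lambda_m^\eps\ge c\eps\mu_m\qquad\text{for \emph{every} }m\text{ with }\mu_m<c_0\eps^{-2}.
\]
The order of the range is optimal already for a single rectangle of width $\eps$. Its transversal modes enter at $\pi^2\eps^{-2}$, and above twice this energy they multiply the counting function by a factor bounded away from $1$.
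\end{remark}

\subsection{Resolvents of slender trees}
We first define the isometry $J_\eps$. Assign each connector to one of its edges, and let $X_e$ be the union of $E_e$ and the connectors assigned to $e$. In the measure that defines $\|\cdot\|_\eps$, it has mass $M_e=(1+O(\eps))\rho_e\ell_e$.

Choose $\pi:X_e\to e$ that pushes this measure forward to $(M_e/\ell_e)\,dt$, is an increasing affine function of $t$ on $E_e$, and maps each assigned connector to an end interval at its vertex. On a connector, one may take an affine function of the distribution function of a Cartesian coordinate. The end intervals have length at most $C\eps w_e$. The formula
\[
J_\eps f=(\rho_e\ell_e/M_e)^{1/2}f\circ\pi\qquad\text{on }X_e
\]
defines an isometry of $L^2_\rho(T_1)$ into $L^2(T_N^\eps)$. We use \eqref{shift} on the tubes, and the bound $|f\circ\pi-f(v)|^2\le C\eps w_e\int_e|f'|^2$ on the connectors, to get
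\begin{equation}\label{J}
\|J_\eps f-\Phi f\|_\eps^2\le C\eps^2\bigl(a[f]+\|f\|^2\bigr).
\end{equation}

\begin{theorem}\label{thm:res}
Let the tree be slender and $W\ge1$. Then, for small $\eps$,
\[
\|L_\eps^{-1}-J_\eps A^{-1}J_\eps^*\|\le C\eps .
\]
\end{theorem}
\begin{proof}
Give $\HH(T_N)$ and $\HH(T_1)$ the inner products $h_\eps$ and $h$. Let $\iota$ and $\iota_0$ be their embeddings in the respective $L^2$ spaces, so that $L_\eps^{-1}=\iota\iota^*$ and $A^{-1}=\iota_0\iota_0^*$.

Since $h_\eps[\Phi f]=(1+O(\eps))h[f]$, we have $\Phi^*\Phi=I+O(\eps)$. The orthogonal projection onto the range of $\Phi$ is therefore
\[
\mathsf p=\Phi(\Phi^*\Phi)^{-1}\Phi^*=\Phi\Phi^*+O(\eps).
\]
By \eqref{J}, $\iota\Phi=J_\eps\iota_0+O(\eps)$. Hence $\iota\mathsf p\iota^*=J_\eps A^{-1}J_\eps^*+O(\eps)$.

It remains to show that $\|\iota(1-\mathsf p)\iota^*\|=\|\iota(1-\mathsf p)\|^2\le C\eps$. Let $\mathsf pu=0$, and put $f=\Pi u$ and $z=u-\Phi f$. Then $z=u^\perp+g$ on $E$ and $z=u-u_v$ on $V_v$. By \eqref{poinE}, \eqref{poinV} and \eqref{g}, we have $\|z\|_\eps^2\le C\eps\,h_\eps[u]$. As $h_\eps(u,\Phi f)=0$,
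\[
h_\eps[\Phi f]=\Bigl|\int\beta^{-1}g'\,\overline{f'}\rho+(Wz,\Phi f)_\eps\Bigr|
\le C\bigl(\eps\,h_\eps[u]\,h_\eps[\Phi f]\bigr)^{1/2}.
\]
Thus $\|\Phi f\|_\eps^2\le h_\eps[\Phi f]\le C\eps\,h_\eps[u]$, and so $\|u\|_\eps^2\le C\eps\,h_\eps[u]$.
\end{proof}

For any isometry in place of $J_\eps$, the norm in Theorem~\ref{thm:res} is at least $|1/\lambda_1^\eps-1/\mu_1|$. So by Remark~\ref{rem:sharp}, the rate cannot be improved.

\section{Complete expansion of the eigenvalues}\label{sec:exp}
Let the tree be slender and $W=0$. As in \cite{G}, we describe the boundary layers by attaching half-infinite cylinders to the connectors. In place of scattering theory we use analytic perturbation theory in a single Hilbert space, which handles infinitely many vertices at once.

Let $\mathcal Z$ be the space of families $Z=(z_v,\zeta_{v,e})$ with the following properties.
\begin{enumerate}
\item $z_v\in H^1(V_v)$ has mean zero, and $\zeta_{v,e}\in H^1(\R_+\times\Omega_e)$ has mean zero on each cross section.
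\item On $S_{v,e}$ we have $z_v=d_{v,e}(Z)+\zeta_{v,e}(0,\cdot)$, with a constant $d_{v,e}(Z)$.
\item $b[Z]:=\sum\int|\nabla z_v|^2+\sum\int|\nabla\zeta_{v,e}|^2<\infty$.
\end{enumerate}
Put $\|Z\|_0^2=\sum\int|z_v|^2+\sum\int|\zeta_{v,e}|^2$ and $gZ=\sum d_{v,e}(Z)\chi_{v,e}$. By \eqref{poinE} and \eqref{poinV},
\[
\|Z\|_0^2+a[gZ]+\|gZ\|^2\le Cb[Z].
\]
So $\mathcal Z$ is a Hilbert space with the inner product $b$, and finitely supported families are dense in it. On $\mathcal K=\HH(T_1)\oplus\mathcal Z$ define
\begin{align*}
\hat a_\eps[F,Z]&=\int\beta^{-1}|(F+gZ)'|^2\rho+\eps^{-1}b[Z],\\
\hat n_\eps[F,Z]&=\int\beta|F+gZ|^2\rho+\eps\sum_v|V_v||F(v)|^2+\eps\|Z\|_0^2 .
\end{align*}
Let $\hat\lambda_m^\eps$ be the min-max values of $\hat a_\eps/\hat n_\eps$.

\begin{lemma}\label{lem:exp}
For each $m$ and small $\eps$, we have $|\lambda_m^\eps-\hat\lambda_m^\eps|\le C_me^{-c/\eps}$.
\end{lemma}
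\begin{proof}
A function $u\in\HH(T_N)$ is determined by $F=\Pi u$, $z_v=u-u_v$ and $u^\perp$. Stretch the tube $E_e$ to the length $L=\beta_e\ell_e/\eps$. Then $a_\eps[u]-\lambda\|u\|_\eps^2$ is given by the same expression as $\hat a_\eps-\lambda\hat n_\eps$, with one difference. The terms
\begin{equation}\label{layer}
\eps^{-1}\int\bigl(|\nabla\zeta|^2-\eps^2\lambda|\zeta|^2\bigr)
\end{equation}
over the half-cylinders belonging to $e$ are replaced by the same integral for $u^\perp$ over $(0,L)\times\Omega_e$.

Expand in the nonconstant Neumann eigenfunctions of $\Omega_e$, with eigenvalues $\nu\ge c/w_e^2$. If $0\le\lambda\le c\eps^{-2}$, then $\kappa^2:=\nu-\eps^2\lambda\ge\nu/2$, and by slenderness $\kappa L\ge c/\eps$. For given end values $x,x'$, the minimum of $\int_0^L(|\varphi'|^2+\kappa^2|\varphi|^2)$ is
\[
\frac\kappa2\Bigl(\tanh\frac{\kappa L}2\,|x+x'|^2+\coth\frac{\kappa L}2\,|x-x'|^2\Bigr).
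\]
The corresponding minimum on the half-lines is $\kappa(|x|^2+|x'|^2)$. (At a root, the end value is $0$ and the half-line is absent.) Each of the two minima is at most $1+\eta$ times the other, where $\eta=Ce^{-c/\eps}$.

Map $\mathcal K$ to $\HH(T_N)$ by keeping $F$ and the $z_v$, and replacing the $\zeta_{v,e}$ by the minimizers $u^\perp$ with the same traces. This map is linear and bounded, and preserves finite support. The terms \eqref{layer} are nonnegative and their sum is at most $\hat a_\eps$. Hence
\[
a_\eps[u]-\lambda\|u\|_\eps^2\le(1+\eta)\hat a_\eps[F,Z]-\lambda\hat n_\eps[F,Z].
\]
Replacing $u^\perp$ by the minimizers on the half-cylinders gives the same inequality with the two problems interchanged. Since $\lambda_m^\eps\le C\mu_m$, Lemma~\ref{lem:mm} completes the proof.
\end{proof}

\begin{theorem}\label{thm:exp}
Let the tree be slender, $W=0$, and $\mu_m<\inf\sigma_{\rm ess}(A)$. There is a function $\Lambda_m$, analytic near $0$, with $\Lambda_m(0)=\mu_m$, such that for small $\eps>0$,
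\[
|\lambda_m^\eps-\Lambda_m(\eps)|\le C_me^{-c/\eps}.
\]
If $\mu=\mu_m$ is simple, with normalized eigenfunction $f$, then
\begin{equation}\label{first}
\Lambda_m'(0)=\int s\,(|f'|^2+\mu|f|^2)\rho-\mu\sum_v|V_v||f(v)|^2-b[Y].
\end{equation}
Here $Y\in\mathcal Z$ is defined by $b(Y,Z)=\sum_{v,e}\rho_e\,\partial_ef(v)\,\overline{d_{v,e}(Z)}$ for all $Z\in\mathcal Z$, and $\partial_e$ is the derivative into the edge $e$.
\end{theorem}
\begin{proof}
The bottom $\mu_1$ of the spectrum is an eigenvalue, and hence is positive. So we may give $\mathcal K$ the inner product $a\oplus b$. Let $\mathsf p$ be the projection onto $\mathcal Z$. The forms $\hat a_\eps$ and $\hat n_\eps$ are represented by $\mathsf A_\eps+\eps^{-1}\mathsf p$ and $\mathsf M_\eps$. The operators $\mathsf A_\eps$ and $\mathsf M_\eps$ are bounded, holomorphic near $\eps=0$, and selfadjoint for real $\eps$.

Put $\Theta_\eps=1-\mathsf p+\eps\mathsf p$. Then
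\[
\mathsf G_\eps:=(\mathsf A_\eps+\eps^{-1}\mathsf p)^{-1}=\Theta_\eps(\mathsf A_\eps\Theta_\eps+\mathsf p)^{-1},
\qquad
\mathsf A_0\Theta_0+\mathsf p=\begin{pmatrix}I&0\\ *&I\end{pmatrix}.
\]
So $\mathsf G_\eps$ extends holomorphically to $\eps=0$, is selfadjoint for real $\eps$, and $\mathsf G_0=1-\mathsf p$. The holomorphic family $\mathsf T_\eps=\mathsf G_\eps\mathsf M_\eps$ satisfies
\[
\mathsf T_0=\begin{pmatrix}A^{-1}&*\\0&0\end{pmatrix}.
\]
Thus $1/\mu_m$ is an isolated eigenvalue of $\mathsf T_0$, and its Riesz subspace is the eigenspace of $A$.

Apply the Riesz projection of $\mathsf T_\eps$ to an $L^2_\rho$-orthonormal basis of this eigenspace. In the resulting analytic basis, let $\mathbf m(\eps)$ and $\mathbf t(\eps)$ be the matrices of the forms of $\mathsf M_\eps$ and $\mathsf M_\eps\mathsf G_\eps\mathsf M_\eps$. They are Hermitian for real $\eps$, and $\mathbf m(0)=I$. The eigenvalues of $\mathsf T_\eps$ near $1/\mu_m$ are those of $\mathbf m^{-1/2}\mathbf t\,\mathbf m^{-1/2}$. By Rellich's theorem, the eigenvalues of an analytic Hermitian matrix can be labeled analytically \cite[Section~II.6]{K}.

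For $\eps>0$, the operator $\mathsf T_\eps$ is similar to $\mathsf G_\eps^{1/2}\mathsf M_\eps\mathsf G_\eps^{1/2}$. The latter has the max-min values $1/\hat\lambda_j^\eps$, and converges in norm to $A^{-1}\oplus0$. So the numbers $1/\hat\lambda_j^\eps$ with $\mu_j=\mu_m$ are the above eigenvalues, in decreasing order. Distinct analytic functions do not cross for small $\eps>0$. Hence $\hat\lambda_m^\eps$ coincides with one analytic function $\Lambda_m(\eps)$, and Lemma~\ref{lem:exp} gives the estimate.

If $\mu$ is simple, there is an analytic eigenvector $(f+\eps F_1,\eps Y)+O(\eps^2)$. Test the eigenvalue equation with $(0,Z)$. The terms of order zero give, after an integration by parts,
\[
b(Y,Z)=-a(f,gZ)+\mu(f,gZ)=\sum_{v,e}\rho_e\,\partial_ef(v)\,\overline{d_{v,e}(Z)}.
\]
Now test with $(f,0)$ and take the terms of order one. Since $a(F_1,f)=\mu(F_1,f)$ and $a(gY,f)-\mu(gY,f)=-b[Y]$, we obtain \eqref{first}.
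\end{proof}

\section{Trees that need not be slender}\label{sec:non}
For $f$ on $T_1$, let $\tilde f$ be its extension to $T_1(\tau)$ that is constant on each $\Gamma_v$. Since $P_1\Phi f=\tilde f$ and $Q_1\tilde f=\Phi f$, Lemma~\ref{lem:local} shows that
\begin{equation}\label{star}
\HH_*^\#=\{f\in\HH^{\max}(T_1):\ \tilde f\in\HH^\#(T_1(1))\}.
\end{equation}

\subsection{Regular trees}
Fix $k\ge1$, $0<\delta<1$ and arbitrary lengths $\ell_j>0$. Let $T_1$ have a single root with one edge, and let every other vertex have $k$ children. The $k^j$ edges of generation $j\ge0$ have length $\ell_j$ and cross section $\delta^j\Omega$. The connectors at their far ends are copies of one fixed connector, scaled by $\delta^j$. Put
\[
q=k\delta^{N-1}.
\]
The hypotheses of \cite{PWZ} include $q\ge1$, $\sum\ell_j<\infty$ and $\ell_j\ge c\delta^j$.

\begin{theorem}\label{thm:reg}
Let $\#$ be either $\min$ or $\max$.
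\begin{enumerate}
\item If $q\neq1$, the spectrum of $L_\eps$ is discrete if and only if $\ell_j\to0$. If $q=1$, it is discrete if and only if $\sum\ell_j<\infty$.
\item When the spectrum is discrete, the limit operator $A_*$ has the form domain
\[
\HH_*^\#=\begin{cases}
\HH^{\max}(T_1)&\text{if }q\le\delta,\\
\HH^\#(T_1)&\text{if }\delta<q<1/\delta,\\
\HH^{\min}(T_1)&\text{if }q\ge1/\delta.
\end{cases}
\]
\item If moreover $W=0$, then $|\lambda_m^\eps-\mu_m^*|\le C_m\eps$ for every $m$ and small $\eps$.
\end{enumerate}
\end{theorem}

We use the decomposition of Naimark and Solomyak \cite{NS}; see also \cite[Section~4]{So}. On $T_1$ or $T_1(\tau)$, let $R\le\infty$ be the radius, let generation $j$ occupy the distances $(t_j,t_{j+1})$ from the root, and let $H=|\Omega|q^j$ there. The space $L^2_\rho$ is the orthogonal sum of the radial functions and, for each inner vertex $v$, of $k-1$ further components. Each of these consists of functions equal to $c_iF(|x|)$ on the $i$-th branch at $v$ and to zero elsewhere, with a fixed vector $(c_i)$ of sum zero.

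The projections act separately at each distance from the root. They are therefore unaffected by the radial weight, are orthogonal also for $a$, preserve finite support, and commute with $f\mapsto\tilde f$. Up to a constant factor, each component is the space of functions $F$ on $(0,R)$ that vanish on $(0,t_n]$, with the forms $\int|F'|^2H$ and $\int|F|^2H$. Each $n\ge0$ occurs finitely many times.

We recall the classical description of the end point $R$, which follows by truncation in the variable $\int_0^tH^{-1}$ (compare \cite{NiS}). If the \emph{resistance} $\int_0^RH^{-1}$ is infinite, the finitely supported functions are dense. If it is finite, the limit $F(R)$ exists, and their closure is given by $F(R)=0$. This holds both in the $\HH$-norm and among all functions of finite energy. In the second case, $F\in L^2_H$ forces $F(R)=0$ if the \emph{volume} $\int_0^RH$ is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
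1. By Theorem~\ref{thm:disc} we may work on $T_1(1)$, whose edges have lengths $b_j\asymp\ell_j+\delta^j$. Bump functions on the edges show that $b_j\to0$ is necessary. If $q=1$, the radial component is $-d^2/dt^2$ on $(0,R)$, so $R<\infty$ is necessary.

For sufficiency it is enough to prove that
\begin{equation}\label{tail}
\int_{t_n}^R|F|^2H\le o(1)\int_0^R|F'|^2H\qquad(n\to\infty),
\end{equation}
uniformly for $F$ in the radial component, which contains the other spaces of functions $F$. For $q=1$ this follows from $|F|^2\le R\int|F'|^2$.

Otherwise put $\alpha_i^2=\int_{t_i}^{t_{i+1}}|F'|^2H$. The oscillation of $F$ on generation $i$ is at most $Cq^{-i/2}\alpha_i$. So on generation $j$,
\begin{align*}
q^{j/2}|F|&\le C\sum_{i\le j}q^{(j-i)/2}\alpha_i&&\text{if }q<1,\\
q^{j/2}|F-F(R)|&\le C\sum_{i\ge j}q^{(j-i)/2}\alpha_i&&\text{if }q>1.
\end{align*}
By Young's inequality, the right-hand sides have $\ell^2$-norm at most $C\|\alpha\|_{\ell^2}$. Hence the tail integral of $F$, respectively of $F-F(R)$, is at most $C\|\alpha\|_{\ell^2}^2\sup_{j\ge n}b_j$. Finally, for $q>1$ we have $|F(R)|\le C\|\alpha\|_{\ell^2}$, and $F(R)=0$ unless the volume is finite. This proves \eqref{tail}.

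2. We check \eqref{star} in each component. The inserted segments add an amount comparable to $\sum(\delta/q)^j$ to the resistance, to $\sum(\delta q)^j$ to the volume, and to $\sum(\delta q)^j|F(t_j)|^2$ to the squared norm.

Let $q<1/\delta$. Since $|F(t_j)|^2\le Cj(1+q^{-j})\int|F'|^2H$, the last sum converges. So $\HH_*^{\max}=\HH^{\max}(T_1)$. If $q\le\delta$, then $T_1(1)$ has infinite resistance, and $\HH_*^{\min}=\HH_*^{\max}$. If $q>\delta$, the resistances of $T_1$ and $T_1(1)$ are finite or infinite together, and $F$ and $\tilde F$ have the same limit. So $\HH_*^{\min}=\HH^{\min}(T_1)$.

Let $q\ge1/\delta$. Both resistances are finite, and $T_1(1)$ has infinite volume. So $F(R)=0$ for every element of $\HH_*^\#$, that is, $\HH_*^\#\subset\HH^{\min}(T_1)$. The opposite inclusion is part of Theorem~\ref{thm:conv}.

3. By Remark~\ref{rem:s} and Theorem~\ref{thm:comp}, it suffices to show that $\mu_m(\tau)=\mu_m^*+O(\tau)$. Use the distance $x$ on $T_1(1)$ as the coordinate for all $0\le\tau\le1$. Let $\omega_\tau=1$ on the original edges and $\omega_\tau=\tau$ on the inserted segments. The forms of $T_1(\tau)$ become
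\[
\int|F'|^2H\omega_\tau^{-1}\,dx,\qquad\int|F|^2H\omega_\tau\,dx ,
\]
on a domain that does not depend on $\tau>0$. By \eqref{star}, the operator $A_*$ corresponds to $\tau=0$, with $F$ constant on the inserted segments. The Rayleigh quotient decreases as $\tau$ grows, so $\mu_m(\tau)\le\mu_m^*$. By \eqref{tail}, only finitely many components contribute eigenvalues up to $\mu_m^*$, uniformly in $\tau$. It is therefore enough to consider one component.

Put $r_\tau(x,x')=\int_x^{x'}\omega_\tau H^{-1}$. By \eqref{poin} and the maps of Section~\ref{sec:vert}, or directly by the compact embedding, the form domain is complete in the energy norm. So it consists either of all functions of finite energy that vanish at $t_n$, or, in case of finite resistance, of those that also vanish at $R$. For $x\le x'$ the Green function is, accordingly,
\[
G_\tau(x,x')=r_\tau(t_n,x)\qquad\text{or}\qquad
G_\tau(x,x')=\frac{r_\tau(t_n,x)\,r_\tau(x',R)}{r_\tau(t_n,R)},
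\]
with the same alternative for all $0\le\tau\le1$. Since $0\le r_\tau-r_0\le\tau r_1$ and $r_\tau\le r_1$, we have the pointwise bounds $G_0\le C_nG_1$ and $|G_\tau-G_0|\le C_n\tau G_1$. The kernel $G_1$ defines a bounded operator on $L^2(H\,dx)$. Hence $\|G_\tau-G_0\|\le C_n\tau$ there.

The reciprocals of the eigenvalues are the nonzero eigenvalues of $\omega_\tau^{1/2}G_\tau\omega_\tau^{1/2}$. Up to $O(\tau)$, these are the eigenvalues of $\omega_\tau^{1/2}G_0\omega_\tau^{1/2}$, and hence of $G_0^{1/2}\omega_\tau G_0^{1/2}$. The last operator is affine in $\tau$, and the claim follows.
\end{proof}

\begin{remark}
Both changes of the boundary condition occur. Take $k=2$ and $\ell_j=r^j$. For $(N,\delta,r)=(2,\frac34,\frac12)$, the Neumann eigenvalues of $T_N^\eps$ converge to the Dirichlet eigenvalues of $T_1$. For $(N,\delta,r)=(3,\frac12,\frac14)$, the Dirichlet eigenvalues converge to the Neumann ones. In both cases $T_1$ has finite resistance and finite volume, so the two conditions on $T_1$ are different.
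\end{remark}

\subsection{Arbitrarily slow convergence}
We finally show that Theorem~\ref{thm:conv} admits no rate, even under Assumption~\ref{ass}.

\begin{theorem}\label{thm:slow}
Let $\omega(\eps)>0$ tend to $0$ as $\eps\to0$. There is a two-dimensional tree satisfying Assumption~\ref{ass} for which the Laplacian has discrete spectrum, $A_*=A$, and $\mu_1-\lambda_1^\eps\ge\omega(\eps)$ for all small $\eps$.
\end{theorem}
\begin{proof}
Let $W=0$, $s=0$ and $\#=\max$. The tree is a comb. Its spine consists of edges $e_j=[v_j,v_{j+1}]$, $j\ge0$, of width $4^{-j}$ and length $8^{-j}$, and $v_0$ is a root. Each $v_j$ with $j\ge1$ is joined to a further root by a tooth of width $4^{-j}$ and length $4^{-j}/\gamma_j$. Here $\gamma_j=1$ for $j$ in an infinite set to be chosen, and $\gamma_j=2^{-j}$ otherwise. All connectors are similar. The resistance of $e_j$ is $2^{-j}$, and that of the $j$-th tooth is $1/\gamma_j$. Put $K_n=2+\sum_{j\le2n}\gamma_j$.

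On $T_1(1)$, the $j$-th edge and tooth have volume at most $C8^{-j}$, and $|f|^2\le C2^ja[f]$ on them. So the spectrum is discrete by Theorem~\ref{thm:disc}. On $T_1$ we have $|f(v_j)|^2\le2a[f]$, and $\sum|V_v|<\infty$. Hence $A_*=A$.

Let $f$ be the normalized first eigenfunction of $A$, which is positive off the roots, and let $\sigma=-\rho f'$ on the spine. We claim that $\sigma$ has a limit $\sigma_\infty\ne0$. The sequence $f(v_j)$ converges, and $\sum\gamma_jf(v_j)^2\le a[f]$. So its limit is $0$, and $\max_{e_j}f\le C2^{-j/2}$. Put $B_j=\sum_{i\ge j}\max_{e_i}f$. For large $i$, the flux into the $i$-th tooth is at most $C\gamma_if(v_i)$ in modulus. By the differential equation and the Kirchhoff condition, the variation of $\sigma$ beyond $v_j$ is at most $CB_j$. Thus $\sigma_\infty$ exists. If $\sigma_\infty=0$, integration along the spine gives $\max_{e_i}f\le C2^{-i}B_j$ for $i\ge j$. Then $B_j\le C2^{-j}B_j$, which is impossible for large $j$ since $f>0$.

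Let $\tau=c_1\eps$ and $n=\lceil1/\tau\rceil$. Define a continuous function $\psi$ on $T_1(\tau)$ by $\psi=0$ at the roots and
\[
\psi(v_j)=\min\{1,(2-j/n)_+\}\qquad(j\ge1).
\]
We take $\psi$ affine on $e_0$, on the teeth and on the segments $I_{v_j,e_j}$, and constant on the remaining pieces. Each inserted segment has resistance $\tau$. Hence
\[
a[\psi]\le1+\sum_{j\le2n}\gamma_j+\frac1{n\tau}\le K_n .
\]
Let $\mathfrak q=a-\mu_1\|\cdot\|^2$ on $T_1(\tau)$, so that $\mathfrak q[\tilde f]\le0$. Integration by parts and the Kirchhoff condition give
\[
\mathfrak q(\tilde f,\psi)=-\frac1n\sum_{j=n}^{2n-1}\sigma|_{e_j}(v_j)+O(\tau)=-\sigma_\infty+o(1).
\]
So the function $\tilde f+\sigma_\infty\psi/K_n$ has bounded norm, and the value of $\mathfrak q$ on it is at most $-(\sigma_\infty^2-o(1))/K_n$. By Theorem~\ref{thm:comp}, for small $\eps$,
\[
\lambda_1^\eps\le\mu_1(\tau)\le\mu_1-c/K_n .
\]
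The constant $c_1$ does not depend on the $\gamma_j$. We may therefore choose the set $\{j:\gamma_j=1\}$ so sparse that $K_n\,\omega(\eps)\to0$, and the theorem follows.
\end{proof}

\end{document}
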